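\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\B}{\mathcal B}
\newcommand{\Li}{\mathcal L^{-1}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}

\begin{document}
\title{A Short Construction of the Fundamental Solution for Fractional
Diffusion-Wave Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kochubei's results on the fundamental
solution of the Cauchy problem for a diffusion-wave equation of order
$\alpha\in(1,2)$ with H\"older continuous coefficients. Levi's iteration is
performed once, for an elliptic equation with a large parameter, and one
contour integral yields all three kernels with their pointwise estimates. The
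argument works for every H\"older exponent. It gives the existence and
uniqueness theorems without any differentiability of the coefficients.
\end{abstract}

\section{Introduction}

Fractional diffusion-wave equations arise in linear viscoelasticity \cite{M}.
Their Cauchy problem reads
\begin{gather}
\D u-\B u=f,\qquad 0<t\le T,\ x\in\Rn,\label{eq}\\
u(0,x)=u_0(x),\qquad u'_t(0,x)=u_1(x).\label{ic}
\end{gather}
Here $1<\alpha<2$, and the Caputo-Dzhrbashyan derivative is defined by
$$
\D u=\frac{\partial}{\partial t}I^{2-\alpha}\bigl[u'_t-u'_t(0,\cdot)\bigr],
\qquad
I^\delta v(t)=\frac1{\Gamma(\delta)}\int_0^t(t-\tau)^{\delta-1}v(\tau)\,d\tau .
$$
The operator
$$
\B=\sum_{i,j=1}^na_{ij}(x)\frac{\partial^2}{\partial x_i\partial x_j}
+\sum_{j=1}^nb_j(x)\frac{\partial}{\partial x_j}+c(x)
$$
has real bounded coefficients satisfying a uniform H\"older condition with an
exponent $\gamma\in(0,1]$. The matrix $A(x)=(a_{ij}(x))$ is symmetric, and its
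eigenvalues are at least $\delta_0>0$. Nothing else will be assumed about $\B$.

For $\B=\Delta$, the fundamental solution was expressed through the H-function
by Schneider and Wyss \cite{SW}, and through the Wright function by Pskhu
\cite{Ps}. Eidelman and Kochubei \cite{EK} treated variable coefficients for
$0<\alpha<1$ by Levi's method. The case $1<\alpha<2$ is due to Kochubei
\cite{K14}, who constructed and estimated the fundamental solution under the
condition
\begin{equation}\label{old}
\gamma>2-\frac2\alpha .
\end{equation}
His proof starts from Pskhu's estimates and solves three integral equations in
space and time, with separate bounds for $n=1$, $n=2$ and $n\ge3$. It refers to
\cite{EK,EIK} for the iterated kernels and for the differentiation of
potentials. To verify \eqref{ic} he assumes that $a_{ij}\in C^2$, and for
uniqueness he needs an adjoint operator with H\"older coefficients. Later work
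includes an $L_q(L_p)$ theory \cite{KKL} and, for $\alpha<1$, kernel estimates
by subordination \cite{JK}. We know of no other proof of the pointwise
estimates of \cite{K14}.

In this paper the Laplace transform in $t$ is taken before Levi's method is
applied. The three integral equations then become a single equation in the
spatial variables, for the kernel of $(\lambda-\B)^{-1}$. Its parametrix is an
integral of Gaussians, so the iterated kernels are controlled by the Beta
integral, and no estimates of Wright functions are needed. The fractional
derivative becomes multiplication by a power. The initial conditions and
uniqueness follow from one application of the elliptic maximum principle. We
obtain the four theorems of \cite{K14}, numbered as there, without \eqref{old}
and without extra smoothness of the coefficients. The proofs use only
elementary real and complex analysis.

The individual devices are known. Sections 3.1--3.3 follow the classical
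parabolic Levi method \cite{F}. Contour integrals of the resolvent are standard
for abstract fractional and Volterra equations \cite{Ba,Pr}; see \cite{KSY} for
an application with an elliptic operator. Choosing the contour according to the
point $(t,x)$, in order to get pointwise bounds, is a familiar technique for
parabolic equations \cite{ZH}. The uniqueness proof adapts Lyubich's use of the
Laplace transform over a finite interval \cite{Ly}.

As in \cite{K14}, a \emph{fundamental solution} is a triple $Z_1,Z_2,Y$ for
which
\begin{multline}\label{rep}
u(t,x)=\int_{\Rn}Z_1(t,x;\xi)u_0(\xi)\,d\xi+\int_{\Rn}Z_2(t,x;\xi)u_1(\xi)\,d\xi\\
+\int_0^td\tau\int_{\Rn}Y(t-\tau,x;\xi)f(\tau,\xi)\,d\xi
\end{multline}
is a \emph{classical solution} for suitable data. A classical solution
satisfies \eqref{eq}--\eqref{ic} pointwise and has the following regularity:
\begin{description}
\item[(i)] the derivatives $D_x^mu$, $|m|\le2$, are continuous on
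$(0,T]\times\Rn$;
\item[(ii)] $u\in C^1([0,T]\times\Rn)$, and
$I^{2-\alpha}u'_t(\cdot,x)\in C^1(0,T]$ for every $x$.
\end{description}
In \cite{K14}, condition (i) is worded for each fixed $t$. We give it the usual
meaning of joint continuity, which also justifies the space-time integrations
in the uniqueness proof there.

Section 2 deals with frozen coefficients and with the inversion of the Laplace
transform. In Section 3 we construct and estimate the kernels. Section 4 shows
that \eqref{rep} solves the problem, and Section 5 proves uniqueness.

\section{Equations with Constant Coefficients}

{\bf 2.1. Constructions.} Put $\beta=\alpha/2$, fix
$\omega_0\in(\alpha\pi/2,\pi)$, and let
$$
\Lambda=\{\lambda:\ |\lambda|>k_0^2,\ |\arg\lambda|<\omega_0\},
\qquad k=|\lambda|^{1/2}.
$$
The number $k_0\ge1$ will be chosen in Section 3.1. The positive constants $C$
and $\sigma$ do not depend on $\lambda$ or on the space and time variables. From
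one occurrence to the next, $C$ may increase and $\sigma$ may decrease.

The operator $\B_\eta=\sum a_{ij}(\eta)\partial_i\partial_j$, $\eta\in\Rn$, has
the heat kernel
$$
H(s,y;\eta)=\frac{(4\pi s)^{-n/2}}{\sqrt{\det A(\eta)}}
\exp\Bigl\{-\frac{\langle A(\eta)^{-1}y,y\rangle}{4s}\Bigr\},
\qquad\operatorname{Re}s>0 .
$$
Thus $\partial_sH=\B_\eta H$ and $\int H\,dy=1$. Write
$N_\tau(y)=\tau^{-n/2}e^{-\sigma|y|^2/\tau}$. If $|\arg s|\le\omega_0/2$ and
$\tau=|s|$, then $\operatorname{Re}s^{-1}\ge\tau^{-1}\cos(\omega_0/2)$. Hence,
for each multi-index $m$,
\begin{gather}
|D_y^mH(s,y;\eta)|\le C\tau^{-|m|/2}N_\tau(y),\label{H1}\\
|D_y^mH(s,y;\eta)-D_y^mH(s,y;\eta')|
\le C|\eta-\eta'|^\gamma\tau^{-|m|/2}N_\tau(y).\label{H2}
\end{gather}
The second bound is the mean value theorem on the segment joining $A(\eta)$ and
$A(\eta')$.

For $\lambda\in\Lambda$ and $y\ne0$, set
\begin{equation}\label{g}
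g(y;\eta)=\int e^{-\lambda s}H(s,y;\eta)\,ds .
\end{equation}
In Sections 2 and 3, integrals in $s$ run from $0$ to $\infty$ along the ray
$\arg s=-\frac12\arg\lambda$, on which $|e^{-\lambda s}|\le e^{-\sigma k^2\tau}$.
A small rotation of the ray does not change \eqref{g}, so $g$ and its
$y$-derivatives are holomorphic in $\lambda$. Integration by parts gives
$(\lambda-\B_\eta)g=0$ for $y\ne0$. If $n=1$, then, with $a=a_{11}(\eta)$,
\begin{equation}\label{g1}
g=\frac{e^{-|y|\sqrt{\lambda/a}}}{2\sqrt{\lambda a}},\qquad
|D^m_yg|\le Ck^{m-1}e^{-\sigma k|y|}\quad(y\ne0).
\end{equation}

From now on $\lambda=p^\alpha$ and $k=|p|^\beta$, where $p$ ranges over
$$
\Sigma=\{p:\ |p|>p_0,\ |\arg p|<\omega_0/\alpha\},\qquad p_0=k_0^{1/\beta}.
$$
Fix $\omega_1\in(\pi/2,\omega_0/\alpha)$. Let $\mathcal C_R$ be the contour,
oriented upwards, made of the arc $|p|=R$, $|\arg p|\le\omega_1$ and the two rays
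$|p|\ge R$, $\arg p=\pm\omega_1$. For $F$ holomorphic and polynomially bounded
in $\Sigma$, put
$$
\Li F(t)=\frac1{2\pi i}\int_{\mathcal C_R}e^{pt}F(p)\,dp,\qquad t>0 .
$$
This does not depend on $R>p_0$. If $F$ also depends on $x$, then $\Li$ commutes
with continuous $x$-derivatives that are polynomially bounded in $p$, locally
uniformly in $x$. The result is continuous in $(t,x)$ for $t>0$.

The kernels with frozen coefficients belong to the family
$$
E^{(0)}_\mu(t,y;\eta)=\Li\bigl[p^{\alpha-\mu}g(y;\eta)\bigr](t),
\qquad\mu\in\mathbb R .
$$
Namely, $Z_1^{(0)}=E_1^{(0)}$, $Z_2^{(0)}=E_2^{(0)}$ and $Y^{(0)}=E_\alpha^{(0)}$.

\medskip
{\bf 2.2. Majorants.} For real $q$, define
$$
M_q(y)=\int_0^\infty\tau^{q/2-1}e^{-\sigma k^2\tau}N_\tau(y)\,d\tau .
$$
The convention about $\sigma$ applies also inside $N_\tau$ and $M_q$. By
\eqref{H1},
\begin{equation}\label{gM}
|D_y^mg(y;\eta)|\le CM_{2-|m|}(y).
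\end{equation}
Positive powers of $|y|^2/\tau$ and of $k^2\tau$ are absorbed by decreasing
$\sigma$, so
\begin{equation}\label{M1}
|y|^bM_q\le CM_{q+b},\qquad M_{q+b}\le Ck^{-b}M_q\qquad(b\ge0).
\end{equation}
For a fixed $\sigma$ we have
$N_\tau*N_{\tau'}=(\pi/\sigma)^{n/2}N_{\tau+\tau'}$. Therefore, for $q,q'>0$ and
with no change of $\sigma$,
\begin{equation}\label{M2}
\int_{\Rn}M_q\,dy=Ck^{-q},\qquad
\frac{M_q}{\Gamma(\frac q2)}*\frac{M_{q'}}{\Gamma(\frac{q'}2)}
=\Bigl(\frac\pi\sigma\Bigr)^{n/2}\frac{M_{q+q'}}{\Gamma(\frac{q+q'}2)} .
\end{equation}
We shall use \eqref{M1} and \eqref{M2} freely. Finally,
\begin{equation}\label{M3}
M_q(y)\le Ck^{n-q}h_{n-q}(k|y|)e^{-\sigma k|y|},\qquad
h_b(z)=\begin{cases}1,&b<0,\\ 1+\log_+(1/z),&b=0,\\ z^{-b},&b>0.\end{cases}
\end{equation}
Indeed, with $\zeta=k|y|$,
$$
M_q(y)=k^{n-q}\int_0^\infty\tau^{(q-n)/2-1}e^{-\sigma(\tau+\zeta^2/\tau)}\,d\tau .
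$$
Since $\tau+\zeta^2/\tau\ge2\zeta$, half of the exponent supplies the factor
$e^{-\sigma\zeta}$. In the other half, discard $\zeta^2/\tau$ if $q>n$, and
discard $\tau$ if $q<n$. If $q=n$, split the integral at $\min(\zeta^2,1)$ and
at $1$.

\medskip
{\bf 2.3. Inversion.} For $t,r>0$, write
$$
z=t^{-\beta}r,\qquad\rho_\sigma=\exp\bigl\{-\sigma z^{\frac2{2-\alpha}}\bigr\}.
$$
In estimates of kernels, $r$ stands for $|y|$ or $|x-\xi|$.

\begin{prop}\label{inv}
Let $F$ be holomorphic and polynomially bounded in $\Sigma$, and let
$b,d\in\mathbb R$. The following holds with constants independent of $F,t,r$.

{\rm(a)} If $|F(p)|\le|p|^{d-1}$ for $|p|\ge1/t$, then
$|\Li F(t)|\le Ce^{Ct}t^{-d}$.

{\rm(b)} If $|F(p)|\le|p|^{d-1}h_b(kr)e^{-\sigma kr}$, then
$|\Li F(t)|\le Ce^{Ct}t^{-d}h_b(z)\rho_\sigma$.

{\rm(c)} If $F=O(|p|^{-\varepsilon})$ for some $\varepsilon>0$, then the Laplace
transform of $\Li F$ equals $F$ for large real $p$.
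\end{prop}

{\it Proof}. Integrate over $\mathcal C_{R/t}$ with $R\ge1+p_0t$, and substitute
$w=pt$. Since
$$
\int_{\mathcal C_R}|e^w|\,|w|^{d-1}|dw|\le Ce^{2R},
$$
the choice $R=1+p_0t$ gives (a).

On the contour, $kr=|w|^\beta z\ge R^\beta z\ge z$, and $h_b$ is nonincreasing.
So in case (b),
$$
|\Li F(t)|\le Ct^{-d}h_b(z)\exp\{2R-\sigma R^\beta z\}.
$$
Take $R=1+p_0t+\varepsilon z^{1/(1-\beta)}$. The exponent is at most
$2+2p_0t-(\sigma\varepsilon^\beta-2\varepsilon)z^{1/(1-\beta)}$, and
$\sigma\varepsilon^\beta>2\varepsilon$ for small $\varepsilon$ because $\beta<1$.

In case (c), for real $p_1>R$ the theorems of Fubini and Cauchy give
$$
\int_0^\infty e^{-p_1t}\Li F(t)\,dt
=\frac1{2\pi i}\int_{\mathcal C_R}\frac{F(p)}{p_1-p}\,dp=F(p_1).\qquad\blacksquare
$$

\medskip
Clearly $\partial_t\Li F=\Li[pF]$. For $F$ as in (c) and $\delta>0$, the
injectivity of the Laplace transform gives
\begin{equation}\label{calc}
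I^\delta\Li F=\Li[p^{-\delta}F],\qquad
\Li[p^{-\delta}]=\frac{t^{\delta-1}}{\Gamma(\delta)} .
\end{equation}
By \eqref{M3} and (b), a bound $|F|\le Ck^{-\theta}M_q(y)$ implies
\begin{equation}\label{transfer}
\bigl|\Li[p^{\alpha-\mu}F](t)\bigr|
\le Ce^{Ct}\,t^{\mu-1-\beta(n+2-q-\theta)}h_{n-q}(z)\rho_\sigma .
\end{equation}
Below $0<t\le T$, and we drop the factor $e^{Ct}$ unless it is needed.

\medskip
{\bf 2.4. Estimates.} From \eqref{gM} and \eqref{transfer}, for all $m$ and
$\mu$,
\begin{equation}\label{E0}
|D_y^mE_\mu^{(0)}|\le Ct^{\mu-1-\beta(n+|m|)}h_{n+|m|-2}(z)\rho_\sigma .
\end{equation}
If $n=1$, the factor $h$ can be omitted, by \eqref{g1} and
Proposition~\ref{inv}(b). Time derivatives are included in \eqref{E0}: for
$y\ne0$, the function $g$ decays faster than any power of $p$, so
$\partial_tE^{(0)}_\mu=E^{(0)}_{\mu-1}$ and $\D E^{(0)}_\mu=E^{(0)}_{\mu-\alpha}$.

The kernel $Y^{(0)}$ is less singular than \eqref{E0} suggests. Integration by
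parts in $p$ gives $tY^{(0)}=-\alpha\Li[p^{\alpha-1}\partial_\lambda g]$. By
\eqref{g}, $|\partial_\lambda g|\le CM_4$ and
$\nabla_y\partial_\lambda g=\frac12A(\eta)^{-1}y\,g$. Hence \eqref{transfer},
with $\mu=1$ and $\mu=0$, yields
\begin{equation}\label{Y0}
\begin{split}
|Y^{(0)}|+t|\partial_tY^{(0)}|&\le Ct^{\alpha-1-\beta n}h_{n-4}(z)\rho_\sigma,\\
|\nabla_yY^{(0)}|&\le Crt^{-1-\beta n}h_{n-2}(z)\rho_\sigma .
\end{split}
\end{equation}
These bounds contain the whole list \cite[(2.10)--(2.37)]{K14}. Items (2.12),
(2.13), (2.17), (2.23), (2.24), (2.27) and (2.34) of that list follow from
\eqref{Y0}, and the others from \eqref{E0}.

\section{Levi's Method}

{\bf 3.1. Construction.} We use the same letter for a kernel on $\Rn\times\Rn$
and for its integral operator, and denote composition by $\circ$. With
derivatives taken in $x$, put for $x\ne\xi$
\begin{gather*}
P(x,\xi)=g(x-\xi;\xi),\qquad\kappa(s,x,\xi)=(\B-\B_\xi)H(s,x-\xi;\xi),\\
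K(x,\xi)=(\B-\lambda)P(x,\xi)=\int e^{-\lambda s}\kappa(s,x,\xi)\,ds .
\end{gather*}
By \eqref{H1},
\begin{equation}\label{kappa}
|\kappa|\le C(r^\gamma\tau^{-1}+\tau^{-1/2}+1)N_\tau(x-\xi)
\le C(1+\tau)\tau^{\gamma/2-1}N_\tau(x-\xi).
\end{equation}
Since $k\ge1$, this gives $|K|\le CM_\gamma(x-\xi)$, with constants independent
of $k_0$. By \eqref{M2}, the iterated kernels $K_1=K$, $K_{j+1}=K\circ K_j$
satisfy $|K_j|\le C^jM_{j\gamma}/\Gamma(j\gamma/2)$, with the same $C$ and
$\sigma$ for all $j$. Thus
$$
\sum_{j\ge1}|K_j|\le\int_0^\infty
\Bigl[\sum_{j\ge1}\frac{C^j\tau^{(j-1)\gamma/2}}{\Gamma(j\gamma/2)}\Bigr]
\tau^{\gamma/2-1}e^{-\sigma k^2\tau}N_\tau(x-\xi)\,d\tau .
$$
The series in brackets is $O(e^{L\tau})$ if $L$ is large. This follows from
$(L\tau)^b\le\Gamma(b+1)e^{L\tau}$ with $b=(j-1)\gamma/2$, since
$\Gamma(b+1)/\Gamma(j\gamma/2)=O(j)$. We now fix $k_0$ so that
$\sigma k_0^2\ge2L$. Then $Q=\sum_{j\ge1}K_j$ is holomorphic in $\lambda$, and
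\begin{equation}\label{Q}
Q=K+K\circ Q,\qquad|Q|\le\sum_{j\ge1}|K_j|\le CM_\gamma(x-\xi).
\end{equation}
Define
\begin{equation}\label{def}
V=P\circ Q,\qquad G=P+V,\qquad
E_\mu(t,x;\xi)=\Li\bigl[p^{\alpha-\mu}G(x,\xi)\bigr](t).
\end{equation}
The fundamental solution will be $Z_1=E_1$, $Z_2=E_2$, $Y=E_\alpha$.

\medskip
{\bf 3.2. Increments.} Let $0<\theta<\gamma$. For $x,x'\ne\xi$,
\begin{equation}\label{inc}
|Q(x,\xi)-Q(x',\xi)|\le C|x-x'|^\theta
\bigl[M_{\gamma-\theta}(x-\xi)+M_{\gamma-\theta}(x'-\xi)\bigr].
\end{equation}
To prove this, put $\delta=|x-x'|/\sqrt\tau$. We claim that
$$
|\kappa(s,x,\xi)-\kappa(s,x',\xi)|\le
C\delta^\theta(1+\tau)\tau^{\gamma/2-1}\bigl[N_\tau(x-\xi)+N_\tau(x'-\xi)\bigr].
$$
For $\delta\ge1$ this follows from \eqref{kappa}. Let $\delta<1$. Each term of
$\kappa$ is a coefficient times a derivative $D^mH$, $|m|\le2$. The increment of
the coefficient is at most $C\delta^\gamma\tau^{\gamma/2}$. By \eqref{H1} and
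the mean value theorem, that of $D^mH$ is at most
$C\delta\tau^{-|m|/2}N_\tau(x-\xi)$. The computation in \eqref{kappa} then gives
the claim.

Integrating in $s$, we get \eqref{inc} with $K$ in place of $Q$. The equation
\eqref{Q} transfers it to $Q$, because
$M_{\gamma-\theta}*M_\gamma\le CM_{\gamma-\theta}$.

\medskip
{\bf 3.3. Potentials.} Only one potential has to be differentiated.

\begin{prop}\label{pot}
Let $\psi$ be integrable on $\Rn$, or measurable and of at most linear growth.
Suppose that $\psi$ is locally H\"older continuous in an open set $\Omega$. Then
$P\psi\in C^2(\Omega)$, and in $\Omega$
\begin{gather}
(\lambda-\B)P\psi=\psi-K\psi,\label{P0}\\
|D^mP\psi|\le CM_{2-|m|}*|\psi|,\qquad|m|\le1,\label{P1}\\
|D^mP\psi(x)|\le C\int_{\Rn}M_0(x-y)|\psi(y)-\psi(x)|\,dy+Ck^{-\gamma}|\psi(x)|,
\quad|m|=2.\label{P2}
\end{gather}
\end{prop}

{\it Proof}. We have $P\psi=\int e^{-\lambda s}U\,ds$, where the function
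$$
U(s,x)=\int_{\Rn}H(s,x-y;y)\psi(y)\,dy
$$
is smooth for $\operatorname{Re}s>0$. The integral
$e_m=\int(D^mH)(s,x-y;x)\,dy$, in which $D^m$ acts on the second argument,
equals $1$ for $m=0$ and $0$ otherwise. Therefore, by \eqref{H1} and \eqref{H2},
\begin{multline*}
|D_x^mU(s,x)-e_m\psi(x)|\\
\le C\tau^{-|m|/2}\int_{\Rn}N_\tau(x-y)
\bigl(|\psi(y)-\psi(x)|+|x-y|^\gamma|\psi(x)|\bigr)\,dy .
\end{multline*}
Uniformly on any compact subset of $\Omega$, the last integral is
$O(\tau^\varepsilon)$ as $\tau\to0$, for some $\varepsilon>0$, and grows at most
polynomially as $\tau\to\infty$. Thus $U\to\psi$ as $s\to0$, and
$\int e^{-\lambda s}U\,ds$ can be differentiated twice under the integral sign.
This gives $P\psi\in C^2(\Omega)$ and \eqref{P2}, while \eqref{P1} follows from
\eqref{H1}. Finally,
$$
(\B-\partial_s)U(s,x)=\int_{\Rn}\kappa(s,x,y)\psi(y)\,dy .
$$
Multiplying by $e^{-\lambda s}$ and integrating by parts in $s$, we obtain
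\eqref{P0}. $\qquad\blacksquare$

\begin{prop}\label{res}
Let $0<\theta<\gamma$.

{\rm(a)} For $x\ne\xi$, the kernel $G$ is of class $C^2$ in $x$,
$(\lambda-\B)G=0$, and
\begin{equation}\label{V}
|D^m_xV(x,\xi)|\le\begin{cases}CM_{2-|m|+\gamma}(x-\xi),&|m|\le1,\\
Ck^{-\theta}M_{\gamma-\theta}(x-\xi),&|m|=2.\end{cases}
\end{equation}
If $n=1$, then $|D_x^mV|\le Ck^{m-1-\gamma}e^{-\sigma kr}$ for $m=0,1,2$.

{\rm(b)} If $\varphi$ is locally H\"older continuous and of at most linear
growth, then $G\varphi\in C^2(\Rn)$ and
\begin{equation}\label{G1}
(\lambda-\B)G\varphi=\varphi,\qquad
|D^mG\varphi|\le CM_{2-|m|}*|\varphi|\quad(|m|\le1).
\end{equation}
If, in addition, $|\varphi|\le1$ and $|\varphi(y)-\varphi(x)|\le|y-x|^\theta$ for
a given $x$ and all $y$, then
\begin{equation}\label{G2}
|D^mG\varphi(x)|\le Ck^{-\theta},\qquad|m|\le2 .
\end{equation}

{\rm(c)} If $n=1$ and $\varphi$ is bounded and continuous, then
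$G\varphi\in C^2(\mathbb R)$, \eqref{G1} holds, and
$|(G\varphi)''|\le C\sup|\varphi|$.
\end{prop}

{\it Proof}. (a) By \eqref{Q} and \eqref{inc}, Proposition~\ref{pot} applies to
$\psi=Q(\cdot,\xi)$ with $\Omega=\Rn\setminus\{\xi\}$. It gives
$(\lambda-\B)V=Q-K\circ Q=K$, so that $(\lambda-\B)G=0$. It also gives the first
line of \eqref{V}. For $|m|=2$, insert \eqref{inc} into \eqref{P2} and use
$|y|^\theta M_0\le CM_\theta$:
$$
|D^m_xV|\le C\bigl(k^{-\theta}M_{\gamma-\theta}+M_\theta*M_{\gamma-\theta}
+k^{-\gamma}M_\gamma\bigr)\le Ck^{-\theta}M_{\gamma-\theta}.
$$
Let $n=1$. The bounds for $m=0,1$ follow from \eqref{V} and \eqref{M3}. By
\eqref{g1}, $|K|\le C(r^\gamma k+1)e^{-\sigma kr}\le Ck^{1-\gamma}e^{-\sigma kr}$.
The bound for $m=2$ is now read off from the equation $(\lambda-\B)V=K$.

(b) We have $G\varphi=P\psi$ with $\psi=\varphi+Q\varphi$, and
$\psi-K\psi=\varphi$ by \eqref{Q}. By \eqref{Q} and \eqref{inc}, $Q\varphi$ is
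locally H\"older continuous and of at most linear growth. So
Proposition~\ref{pot} gives \eqref{G1}. Under the additional assumptions,
$|\psi|\le C$ and $|\psi(y)-\psi(x)|\le C|y-x|^\theta$. Then \eqref{P1} and
\eqref{P2} give \eqref{G2}.

(c) Now $\psi$ is bounded and continuous. In $P\psi$, use the formula \eqref{g1}
and split the integral at $y=x$. Since $\partial_xP(x,y)$ jumps by
$-1/a_{11}(y)$ at $x=y$, two differentiations give $P\psi\in C^2$, \eqref{P0}
and \eqref{P1}. Hence \eqref{G1} holds, and the equation in it bounds
$(G\varphi)''$. $\qquad\blacksquare$

\medskip
The functions $V$ and $G\varphi$ are holomorphic in $\lambda$, by dominated
convergence. So are their $x$-derivatives estimated above, by Vitali's theorem
applied to difference quotients.

\medskip
{\bf 3.4. Estimates for the fundamental solution.} We can now return to the
time variable.

\begin{teo}\label{main}
For $x\ne\xi$, the kernels $E_\mu$, and in particular $Z_1=E_1$, $Z_2=E_2$ and
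$Y=E_\alpha$, are of class $C^2$ in $x$ and satisfy $\D E_\mu=\B E_\mu$. They
have the form
$$
E_\mu(t,x;\xi)=E_\mu^{(0)}(t,x-\xi;\xi)+V_\mu(t,x;\xi),
$$
where the first term satisfies the estimates of Section 2.4.

If $n\ge2$, $|m|\le2$ and $\varepsilon>0$, with $\varepsilon\ge\gamma$ in the
case $n=2$, $m=0$, then
\begin{equation}\label{T1}
|D_x^mV_\mu(t,x;\xi)|\le
Ct^{\mu-1-\alpha+\beta\varepsilon}|x-\xi|^{2-n-|m|+\gamma-\varepsilon}\rho_\sigma .
\end{equation}
If $n=1$ and $m=0,1,2$, then
\begin{equation}\label{T2}
|D_x^mV_\mu(t,x;\xi)|\le Ct^{\mu-1+\beta(\gamma-m-1)}\rho_\sigma .
\end{equation}
\end{teo}

{\it Proof}. For $x\ne\xi$, the kernel $G$ decays faster than any power of $p$.
Hence $\partial_tE_\mu\to0$ as $t\to0$, and \eqref{calc} gives
$\D E_\mu=\Li[p^{\alpha-\mu}\lambda G]=\B E_\mu$.

Next, $V_\mu=\Li[p^{\alpha-\mu}V]$. By \eqref{V} and \eqref{transfer},
$$
|D_x^mV_\mu|\le Ct^{\mu-1-\beta(n+|m|-\gamma)}h_b(z)\rho_\sigma ,
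$$
where $b=n+|m|-2-\gamma$ if $|m|\le1$, and $b=n-\gamma+\theta$ if $|m|=2$. Let
$n\ge2$ and take $\theta<\min(\gamma,\varepsilon)$. The number
$b'=n+|m|-2-\gamma+\varepsilon$ is nonnegative and exceeds $b$. So
$h_b(z)\rho_\sigma\le Cz^{-b'}\rho_{\sigma/2}$, which proves \eqref{T1}. The bound
\eqref{T2} follows from Propositions \ref{res}(a) and \ref{inv}(b).
$\qquad\blacksquare$

\medskip
{\it Remark 1}. Theorem 1 of \cite{K14} is stated in terms of an auxiliary number
$\nu_1\in(2-\frac2\alpha,\gamma)$ and of $\nu_0=\nu_1-2+\frac2\alpha$. Note that
$\beta(\nu_0+\nu_1)-\alpha=\alpha\nu_0-1$. The estimates of that theorem are
obtained as follows.
\begin{center}
\begin{tabular}{l|l|l}
Formula in \cite{K14} & $\mu$ & Follows from\\ \hline
(3.34), (3.35), (3.38) & $1,\,2,\,\alpha$ & \eqref{T1}, $\varepsilon=\nu_0+\nu_1$\\
(3.36), (3.37), (3.41) & $1,\,2,\,\alpha$ & \eqref{T1}, $\varepsilon=\gamma/2$\\
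(3.39) & $\alpha$ & \eqref{T1}, $\varepsilon=\nu_1+\varkappa$\\
(3.40) & $\alpha$ & \eqref{T1}, $\varepsilon=\nu_1+\varkappa+\mu'$\\
(3.42), (3.43), (3.44) & $1,\,2,\,\alpha$ & \eqref{T2}
\end{tabular}
\end{center}
Here $\varkappa,\mu'$ are the positive parameters called $\varkappa,\mu$ in
\cite{K14}. In each case the power of $|x-\xi|$ is the same, and our power of
$t$ is at least as large.

For $n=2$, $m=0$, the first row requires $\nu_0+\nu_1\ge\gamma$. This holds when
$\nu_1$ is chosen close to $\gamma$, or when $\gamma$ is decreased, as
\cite[Section 3.1]{K14} allows for $n=2$. The requirement is necessary, since
otherwise the estimate would force $V_\mu\to0$ as $x\to\xi$. But for
$\B=\Delta+1$ in the plane we have $K=P$ and
$V(\xi,\xi)=\sum_{j\ge1}\lambda^{-j}/(4\pi j)$, so that $V_1,V_2,V_\alpha$ have
positive limits on the diagonal, by \eqref{calc}.

\medskip
{\it Remark 2}. Under \eqref{old}, our kernels are the Levi kernels of
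\cite{K14}. If $\Phi$ is the Wright function, the Laplace transform of
$t^{\delta-1}\Phi(-\beta,\delta,-rt^{-\beta})$ is $p^{-\delta}e^{-rp^\beta}$.
This classical identity turns Pskhu's formula \cite[(2.7)]{K14} into the usual
integral representation of the Macdonald kernel of $(p^\alpha-\Delta)^{-1}$. So
the frozen kernels agree. Consequently the kernels \cite[(3.3), (3.4)]{K14} are
$\Li[p^{\alpha-\mu}K]$ with $\mu=1,2,\alpha$. Their majorants \eqref{transfer}
have spatial integrals $Ce^{Ct}t^{\mu-1-\alpha+\beta\gamma}$, and all three are
integrable at $t=0$ exactly when \eqref{old} holds. In that case the convolution
theorem identifies the $j$-th correction in the space-time Levi series with
$\Li[p^{\alpha-\mu}P\circ K_j]$. By \eqref{Q}, these corrections add up to
$V_\mu$.

\section{Cauchy Problem}

{\bf 4.1. The case of zero initial functions.} Since $|G|\le CM_2$, Fubini's
theorem gives, for bounded continuous $\varphi$,
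\begin{equation}\label{fub}
\int_{\Rn}E_\mu(t,x;\xi)\varphi(\xi)\,d\xi
=\Li\bigl[p^{\alpha-\mu}G\varphi(x)\bigr](t).
\end{equation}
By Proposition~\ref{inv}(a), this is bounded by $Ct^{\mu-1}\sup|\varphi|$. Hence
the function \eqref{rep} is bounded whenever the data are bounded.

\begin{teo}
Let $f$ be bounded and continuous on $[0,T]\times\Rn$, and let it satisfy a
local H\"older condition in $x$ uniformly in $t$. Then \eqref{rep} with
$u_0=u_1=0$ is a bounded classical solution of \eqref{eq}--\eqref{ic}.
\end{teo}

{\it Proof}. Put $f_\tau=f(\tau,\cdot)$ and $v_\tau=\Li[Gf_\tau]$, so that
$u(t,x)=\int_0^tv_\tau(t-\tau,x)\,d\tau$. Let $x$ range over a ball. There is
$\theta\in(0,\gamma)$ such that $|f_\tau(y)-f_\tau(x)|\le C|y-x|^\theta$ for all
$y\in\Rn$ and all $\tau$. By \eqref{G2} and Proposition~\ref{inv}(a),
$$
|D_x^mv_\tau(t,x)|\le Ct^{\beta\theta-1},\qquad|m|\le2 .
$$
This singularity is integrable. So the derivatives $D^m_xu$, $|m|\le2$, may be
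taken under the integral sign and are continuous on $[0,T]\times\Rn$.

By \eqref{G1}, $Gf_\tau=p^{-\alpha}(f_\tau+\B Gf_\tau)$. Hence, by \eqref{calc},
$$
v_\tau=\frac{t^{\alpha-1}}{\Gamma(\alpha)}f_\tau+I^\alpha\B v_\tau .
$$
Evaluate this at $t-\tau$ and integrate in $\tau$. We get
$u=I^\alpha(f+\B u)$, where $f+\B u$ is continuous. Therefore
$u'_t=I^{\alpha-1}(f+\B u)$ is continuous, $u$ and $u'_t$ vanish at $t=0$, and
$I^{2-\alpha}u'_t=I^1(f+\B u)$. This gives (ii) and \eqref{eq}.
$\qquad\blacksquare$

\medskip
{\bf 4.2. The homogeneous equation.} We need the maximum principle in the
following form.

\begin{prop}\label{mp}
There is $k_1$ such that, for all real $k\ge k_1$ and every function $w$ of
class $C^2$ on a ball $|x-x^0|\le R$,
$$
|w(x^0)|\le2k^{-2}\sup|(k^2-\B)w|+2n\,e^{-\sigma kR}\sup|w|,
$$
the suprema being taken over the ball.
\end{prop}

{\it Proof}. We may assume that $w$ is real. Let
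$\chi(x)=\sum_i\cosh\bigl(\varepsilon k(x_i-x_i^0)\bigr)$. For a small fixed
$\varepsilon$ and all large $k$, we have $k^2\ge2\sup|c|$ and
$$
\B\chi\le C(\varepsilon^2k^2+\varepsilon k+1)\chi\le k^2\chi .
$$
With $\sigma=\varepsilon/\sqrt n$, the functions
$$
w_\pm=2k^{-2}\sup|(k^2-\B)w|+2e^{-\sigma kR}\chi\sup|w|\pm w
$$
are nonnegative on the sphere and satisfy $(k^2-\B)w_\pm\ge0$. At a negative
interior minimum we would have $(k^2-\B)w_\pm\le(k^2-c)w_\pm<0$. So
$w_\pm(x^0)\ge0$. $\qquad\blacksquare$

\begin{teo}
Let $u_0\in C^1(\Rn)$ be bounded, and let $\nabla u_0$ be locally H\"older
continuous with an exponent $\gamma_0\in(\frac{2-\alpha}\alpha,1]$. Let $u_1$ be
bounded and continuous, and also locally H\"older continuous if $n>1$. Then
\eqref{rep} with $f=0$ is a bounded classical solution of
\eqref{eq}--\eqref{ic}.
\end{teo}

{\it Proof}. Let $\ell$ be an affine function. By Proposition~\ref{res}(b), the
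function $w=G(\lambda-\B)\ell-\ell$ has at most linear growth and satisfies
$(\lambda-\B)w=0$. Proposition~\ref{mp}, with $R\to\infty$, shows that $w=0$ for
large real $\lambda$. By analyticity, $w=0$ for all $\lambda\in\Lambda$. Thus
$$
\lambda G\varphi-\ell=\lambda G(\varphi-\ell)+G\B\ell
$$
for every bounded continuous $\varphi$.

We use this identity to estimate $S\varphi=\lambda G\varphi-\varphi$ at a point
$x$. All bounds below are locally uniform in $x$. For $\varphi=u_0$, let $\ell$
be the first order Taylor polynomial of $u_0$ at $x$. Then
$|u_0(y)-\ell(y)|\le C|y-x|^{1+\gamma_0}$ and $|\B\ell(y)|\le C(1+|y-x|)$ for all
$y$. By \eqref{G1}, for $|m|\le1$,
$$
|D^mSu_0(x)|\le Ck^2\int_{\Rn}M_{2-|m|}(y)|y|^{1+\gamma_0}dy+Ck^{|m|-2}
\le Ck^{|m|-1-\gamma_0}.
$$
For $\varphi=u_1$, let $\ell$ be the constant $u_1(x)$. For each $\varepsilon>0$
we have $|u_1(y)-\ell|\le\varepsilon+C_\varepsilon|y-x|$. Hence
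$|Su_1(x)|\le C\varepsilon+C'_\varepsilon k^{-1}$, and so $Su_1\to0$ as
$k\to\infty$.

By \eqref{fub}, $u=\Li F$, where
$$
F=p^{\alpha-1}Gu_0+p^{\alpha-2}Gu_1=p^{-1}u_0+p^{-2}u_1+F_1,\qquad
F_1=p^{-1}Su_0+p^{-2}Su_1 .
$$
Proposition~\ref{res} shows that $D_x^mF$, $|m|\le2$, is polynomially bounded in
$p$, which gives (i). It also shows that $\B F=p^\alpha F_1$.

The assumption on $\gamma_0$ says that $\beta(1+\gamma_0)>1$. Therefore
$F_1=o(|p|^{-2})$. By Proposition~\ref{inv}(a), the function
$v=u-u_0-tu_1=\Li F_1$ satisfies $v\to0$ and $v'_t\to0$ as $t\to0$. Moreover,
$$
\nabla u-\nabla u_0=\Li\bigl[p^{-1}\nabla Su_0+p^{\alpha-2}\nabla Gu_1\bigr]
=O(t^{\beta\gamma_0}+t^{1-\beta}).
$$
So $u\in C^1([0,T]\times\Rn)$, and \eqref{ic} holds. Finally, by \eqref{calc},
$I^{2-\alpha}v'_t=\Li[p^{\alpha-1}F_1]$. This function is smooth in $t>0$, which
completes (ii). Its derivative is $\D u=\Li[p^\alpha F_1]=\B u$.
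$\qquad\blacksquare$

\section{Uniqueness Theorem}

The growth condition below is that of \cite{Ps,K14}. Instead of an adjoint
problem, we use Proposition~\ref{mp} after an integration in time.

\begin{teo}
Let $u$ be a classical solution of \eqref{eq}--\eqref{ic} with $f=0$ and
$u_0=u_1=0$. Suppose that, for some $L>0$,
$$
|u(t,x)|\le C\exp\bigl\{L|x|^{\frac2{2-\alpha}}\bigr\},
\qquad0\le t\le T,\ x\in\Rn .
$$
Then $u\equiv0$.
\end{teo}

{\it Proof}. Extend $u$ by zero to $t>T$, and put $v=I^\alpha u$. For real
$p\ge1$, let
\begin{gather*}
W(x)=\int_0^Te^{-pt}v(t,x)\,dt=\int_0^T\zeta(t)u(t,x)\,dt,\\
\zeta(t)=\frac1{\Gamma(\alpha)}\int_t^Te^{-p\tau}(\tau-t)^{\alpha-1}d\tau .
\end{gather*}
Since nothing is assumed about the second derivatives of $u$ near $t=0$, we
first consider $W_\delta=\int_\delta^T\zeta u\,dt$, $\delta>0$. By (i),
$W_\delta\in C^2(\Rn)$.

The function $w=I^{2-\alpha}u'_t$ is continuous on $[0,T]\times\Rn$ and vanishes
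at $t=0$. It satisfies $w'_t=\B u$ and $I^{\alpha-1}w=u$. Also
$\zeta\in C^1[0,T]$ and $\zeta(T)=0$. Hence, as $\delta\to0$, locally uniformly
in $x$,
$$
\B W_\delta=-\zeta(\delta)w(\delta,\cdot)-\int_\delta^T\zeta'w\,dt
\longrightarrow\int_0^Te^{-pt}u\,dt=p^\alpha\int_0^\infty e^{-pt}v\,dt .
$$
Thus $p^{-\alpha}(p^\alpha-\B)W_\delta$ tends to $-\int_T^\infty e^{-pt}v\,dt$.
This limit is bounded by $Ce^{-pT}\sup_t|u(t,x)|$, because
$|v|\le Ct^\alpha\sup_t|u|$. Apply Proposition~\ref{mp} to $W_\delta$ with
$k=p^\beta$, and let $\delta\to0$. For large $p$ and $R\ge|x^0|$ we get
$$
|W(x^0)|\le C\bigl(e^{-pT}+e^{-\sigma p^\beta R}\bigr)
\exp\bigl\{L(2R)^{1/(1-\beta)}\bigr\}.
$$
Take $R=\varepsilon p^{1-\beta}$, with $\varepsilon$ so small that
$\sigma\varepsilon\le T$ and $L(2\varepsilon)^{1/(1-\beta)}\le\sigma\varepsilon/2$.
Then $W(x^0)=O(e^{-pt_0})$ as $p\to+\infty$, where $t_0=\sigma\varepsilon/2$ does
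not depend on $x^0$.

Consequently the entire function
$$
p\mapsto\int_0^{t_0}e^{p(t_0-t)}v(t,x^0)\,dt,
$$
which is of exponential type, is bounded on the positive half-axis. It is also
bounded for $\operatorname{Re}p\le0$. By the Phragm\'en-Lindel\"of theorem in the
two remaining quadrants, it is bounded everywhere. So it is constant, and the
limit $p\to-\infty$ shows that the constant is zero. Hence $v$, and with it $u$,
vanishes on $[0,t_0]\times\Rn$.

Let $t_*\le T$ be the largest number such that $u=0$ on $[0,t_*]\times\Rn$. If
$t_*<T$, then $u(t_*+t,x)$ satisfies the hypotheses of the theorem on
$[0,T-t_*]$. It therefore vanishes for small $t$, a contradiction.
$\qquad\blacksquare$

\end{document}
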